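# The Futaki invariant of a blowup: a proof by scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Li and Shi's expansion of the Futaki invariant of a blown-up Kähler surface. We make the metric flat near each centre and insert a rescaled copy of one fixed model. The expansion then follows from Taylor's formula and the symmetry $w\mapsto -w$. The proof works in every dimension and needs no nondegeneracy or Killing hypothesis on the vector field.

## 1. The theorem

Let $M$ be a compact connected Kähler manifold of dimension $n\ge2$. We use the normalisations of [LS]. Put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, and let $\omega=\frac{\sqrt{-1}}{2\pi}g_{j\bar k}\,dz^j\wedge d\bar z^k$ be a Kähler form in the class $\Omega$. Its Laplacian is $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$ and its scalar curvature is $s=-\Delta\log\det g$. An underline denotes the mean with respect to the volume form.

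A holomorphic vector field $X$ with a zero has a *holomorphy potential* [LeS]. This is a smooth complex function $\theta$, unique up to a constant, such that $g_{j\bar k}X^j=-\partial_{\bar k}\theta$. The *Futaki invariant* is

$$f_M(\Omega,X)=\int_M X(h)\,\omega^n,\qquad\text{where }\ \Delta h=s-\underline s .$$

It does not depend on the choice of $\omega\in\Omega$ [F, Ca].

Let $\pi:\tilde M\to M$ be the blowup at distinct zeros $p_1,\dots,p_N$ of $X$, with exceptional divisors $E_i$. The flow of $X$ fixes each $p_i$, so $X$ lifts to a holomorphic field $\tilde X$ tangent to each $E_i$. For small $\epsilon_i>0$ put

$$\tilde\Omega_\epsilon=\pi^*\Omega-\sum_i\epsilon_i\,c_1([E_i]),\qquad |\epsilon|=\max_i\epsilon_i .$$

**Theorem.** *For every holomorphic vector field $X$ vanishing at $p_1,\dots,p_N$,*

$$f_{\tilde M}(\tilde\Omega_\epsilon,\tilde X)=f_M(\Omega,X)-n(n-1)\sum_i(\theta-\underline\theta)(p_i)\,\epsilon_i^{\,n-1}+O(|\epsilon|^n).$$

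For $n=2$ the coefficient of $\epsilon_i$ is $-2(\theta-\underline\theta)(p_i)$. In the notation of [LS], where $\operatorname{tr}_\Omega(X)(p)=\theta(p)$ and $J_M(\Omega,X)=3\int_M\theta\,\omega^2$, this equals

$$\nu_{p_i}(\Omega,X)=-2\operatorname{tr}_\Omega(X)(p_i)+\frac{2}{3\Omega^2}J_M(\Omega,X).$$

So the case $n=2$ is the main theorem of Li and Shi [LS, Theorem 1.2], without its assumption that $X$ is nondegenerate at the $p_i$.

### Previous proofs

- **Residues.** Li and Shi use the Bott–Futaki–Tian localisation formula and treat four local cases. When $DX(p_i)$ is a Jordan block, they need Poincaré's linearisation theorem and a long computation of a degenerate residue. Cherveny [Ch] extends this method to dimension $n$ using Grothendieck residues. He assumes that the $p_i$ are isolated nondegenerate zeros and that $\tilde X$ has isolated zeros on the $E_i$.

- **Algebraic geometry.** Stoppa [St] proved the expansion for $\mathbb C^*$-actions on polarised manifolds. Székelyhidi [Sz2] obtained it, with the higher-order terms, for holomorphic Killing fields on any compact Kähler manifold; see also [DS, §6]. His is the shortest earlier argument I know. He observes that the change in the invariant can be computed near the centre, transplants the local data to $\mathbb P^n$, and reduces to rational data. He then applies the algebro-geometric computation of Donaldson–Futaki invariants in [Sz1]. Killing fields have diagonalisable linearisations, so this does not directly cover the Jordan block case.

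- **Equivariant forms.** Arezzo, Della Vedova and Mazzieri [ADM] prove an analogous expansion for Hamiltonian fields on resolutions of orbifolds. They rewrite the invariant using equivariantly closed forms, prove a vanishing statement by concentrating forms on the exceptional divisor, and expand term by term. Hallam [H] obtains a weighted version for torus actions, using test configurations and equivariant localisation.

### What is new

The contribution is the proof in §2, which estimates the defining integral directly. It uses no localisation, equivariant forms, Donaldson–Futaki invariants, rational approximation or normal form for $X$. It has no case distinctions, and it never computes the curvature of the model metric. The only local property of $X$ used in the estimate is $|X|=O(|z|)$.

The ingredients are familiar. The cut-off metric on a blowup is the textbook one [GH, Ch. 1, §4], also used in [LS]. Inserting a rescaled model is the first step of the gluing construction of Arezzo and Pacard [AP], and the locality of the problem is pointed out in [Sz2]. The simplification is that, for a model which is exactly Euclidean outside a ball, scaling and parity determine the expansion up to one constant. That constant is an ordinary intersection number.

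Besides the facts recalled above, we use only the Poincaré–Lelong formula and the standard cohomology of a point blowup [GH]. Writing $E_i$ also for its class,

$$c_1(\tilde M)=\pi^*c_1(M)-(n-1)\sum_iE_i,\qquad E_i^{\,n}=(-1)^{n-1},\qquad E_i\cdot\pi^*\alpha=E_i\cdot E_j=0 \tag{1}$$

for $\alpha\in H^2(M)$ and $i\ne j$.

## 2. Proof of the theorem

Let $S(\omega)=s\,\omega^n$ be the scalar curvature measure. Its total mass is $n\,c_1(M)\cdot\Omega^{n-1}$, and $S(\lambda\omega)=\lambda^{n-1}S(\omega)$ for constants $\lambda>0$. Integration by parts gives $\int X(\phi)\,\omega^n=\int\theta\,\Delta\phi\;\omega^n$ for every smooth $\phi$. Taking $\phi=h$, we get

$$f_M(\Omega,X)=\int_M(\theta-\underline\theta)\,S(\omega). \tag{2}$$

A potential of $X$ for $\omega_t=\omega+t\,dd^c\phi$ is $\theta_t=\theta-tX\phi$. We have $\theta_t(p_i)=\theta(p_i)$, and the same integration by parts gives $\frac{d}{dt}\int\theta_t\,\omega_t^n=\int(\theta_t\Delta_t\phi-X\phi)\,\omega_t^n=0$. So $(\theta-\underline\theta)(p_i)$ depends only on $\Omega$ and $X$, and we may choose $\omega\in\Omega$ freely.

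**Step 1: a flat metric and a model.** Fix a smooth radial function $\chi$ on $\mathbb C^n$, supported in $|z|<1$ and equal to $1$ on $|z|\le\frac12$.

In suitable coordinates centred at $p_i$ we have $\omega=dd^c(|z|^2+\psi)$ with $\psi=O(|z|^3)$. The form $dd^c(\chi(z/r)\psi)$ is $O(r)$, so for a fixed small $r$ we can subtract it from $\omega$ and keep positivity. We may therefore assume that

$$\omega=dd^c|z|^2\ \text{ near each }p_i,\qquad \underline\theta=0 .$$

On $\mathbb C^n\setminus\{0\}$ put

$$u(w)=\chi(w/R)\log|w/R|^2,\qquad \eta=dd^c(|w|^2+u).$$

On $|w|\le R/2$, the form $\eta$ is the restriction of the product of the Euclidean and Fubini–Study metrics to $\mathrm{Bl}_0\mathbb C^n\subset\mathbb C^n\times\mathbb P^{n-1}$. On $|w|\ge R/2$ we have $dd^cu=O(R^{-2})$. So for a fixed large $R$, the form $\eta$ is a $U(n)$-invariant Kähler metric on $\mathrm{Bl}_0\mathbb C^n$. Let $B=\{|w|<R\}$ and let $\tilde B$ be its blowup at $0$. Note that $u=0$ near $\partial B$.

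**Step 2: inserting the model.** For small $\epsilon$, the substitution $z=\sqrt{\epsilon_i}\,w$ identifies $B$ with a ball $B_i$ in the flat region around $p_i$. It also identifies $\tilde B$ with $\tilde B_i=\pi^{-1}(B_i)$. On $\tilde B_i\setminus E_i$ define

$$\tilde\omega=\omega+\epsilon_i\,dd^cu=\epsilon_i\,\eta,\qquad \tilde\theta=\theta-\epsilon_i\,Xu ,$$

and put $\tilde\omega=\omega$, $\tilde\theta=\theta$ outside the balls. Then $\tilde\omega$ extends to a Kähler form on $\tilde M$.

If $y$ is a local equation of $E_i$, then $u-\log|y|^2$ is smooth. Hence $[\tilde\omega]=\tilde\Omega_\epsilon$ by the Poincaré–Lelong formula. Also $\tilde Xy/y$ is holomorphic, because $\tilde X$ is tangent to $E_i$. So $\tilde\theta$ extends smoothly across $E_i$ and is a potential of $\tilde X$ for $\tilde\omega$.

Since $X(p_i)=0$, the coefficients of $X$ in the coordinates $w$ are $\epsilon_i^{-1/2}X^j(\sqrt{\epsilon_i}\,w)=O(|w|)$, uniformly in $\epsilon$. As $|du|=O(1/|w|)$, the function $Xu$ is bounded uniformly in $\epsilon$. Taylor's formula for $\theta$ now gives

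$$\tilde\theta=\theta(p_i)+\sqrt{\epsilon_i}\,\ell_i(w)+O(\epsilon_i)\quad\text{uniformly on }\tilde B_i, \tag{3}$$

where $\ell_i=d\theta_{p_i}$ is $\mathbb R$-linear.

**Step 3: integrating.** The measures $S(\omega)$ and $S(\tilde\omega)$ agree outside the balls. Inside them,

$$S(\omega)=0\ \text{ on }B_i,\qquad S(\tilde\omega)=\epsilon_i^{\,n-1}S(\eta)\ \text{ on }\tilde B_i. \tag{4}$$

Here $S(\eta)$ is a fixed finite signed measure on $\tilde B$. Call its total mass $m$. Comparing total masses and using (1),

$$m\sum_i\epsilon_i^{\,n-1}=n\,c_1(\tilde M)\cdot\tilde\Omega_\epsilon^{\,n-1}-n\,c_1(M)\cdot\Omega^{n-1}=-n(n-1)\sum_i\epsilon_i^{\,n-1}.$$

Thus $m=-n(n-1)$. Moreover $\int_{\tilde B}\ell_i\,S(\eta)=0$, because $w\mapsto-w$ preserves $\eta$ and changes the sign of $\ell_i$. So (2), (3) and (4) give

$$\int_{\tilde M}\tilde\theta\,S(\tilde\omega)=f_M(\Omega,X)-n(n-1)\sum_i\theta(p_i)\,\epsilon_i^{\,n-1}+O(|\epsilon|^n). \tag{5}$$

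Finally, $B_i$ and $\tilde B_i$ have volume $O(\epsilon_i^n)$, and $\theta$, $\tilde\theta$ are uniformly bounded. Since $\theta$ has mean zero, the mean of $\tilde\theta$ is $O(|\epsilon|^n)$. The total mass of $S(\tilde\omega)$ is bounded, so by (2) applied on $\tilde M$, the left side of (5) equals $f_{\tilde M}(\tilde\Omega_\epsilon,\tilde X)+O(|\epsilon|^n)$. This proves the theorem. ∎

## 3. Complement: the exact formula

This section is not needed for the theorem. It shows that the same construction also gives all the higher-order terms, known for Killing fields from [Sz1, Sz2], for an arbitrary $X$. One uses the full $U(n)$-symmetry in place of $w\mapsto-w$.

**Proposition.** *Let $\theta_i=(\theta-\underline\theta)(p_i)$ and $\tau_i=\sum_j\partial_jX^j(p_i)$, and let $\sigma_\epsilon=n\,c_1(\tilde M)\cdot\tilde\Omega_\epsilon^{\,n-1}/\tilde\Omega_\epsilon^{\,n}$. For small $\epsilon$,*

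$$f_{\tilde M}(\tilde\Omega_\epsilon,\tilde X)=f_M(\Omega,X)+\sum_i\Big[-n(n-1)\theta_i\epsilon_i^{\,n-1}+(n-2)\tau_i\epsilon_i^{\,n}+\sigma_\epsilon\Big(\theta_i\epsilon_i^{\,n}-\frac{\tau_i\,\epsilon_i^{\,n+1}}{n+1}\Big)\Big].$$

*Proof.* Keep the choices of §2. We use the standard momentum coordinate of a radial metric (see [HS]). Write $|w|^2+u=F(t)$ with $t=\log|w|^2$. Then $x=F'(t)$ increases from $1$ to $R^2$ on $\tilde B$.

On $B_i$ we have $\partial_{\bar k}\theta=-X^k$. So $\theta=H-X(|z|^2)$ with $H$ holomorphic and $H(0)=\theta_i$, and

$$\tilde\theta=H-\epsilon_i\,x\sum_j X^j(z)\,\bar z^j/|z|^2 .$$

When we average over a sphere $|z|=\text{const}$, only the constant term of $H$ and the linear term of $X$ contribute. The average of $\tilde\theta$ is therefore $\theta_i-\epsilon_i\tau_ix/n$. The same holds for $\theta$, with $x$ replaced by $|w|^2\in[0,R^2]$.

For a function $G(t)$ we have $dd^cG=G'\,\omega_{FS}+G''\frac{\sqrt{-1}}{2\pi}\partial t\wedge\bar\partial t$, where $\omega_{FS}=dd^ct$. Hence $dd^cG\wedge\eta^{n-1}$ pushes forward to the measure $d(G'x^{n-1})$ on the $x$-interval. Taking $G=F$ shows that $\eta^n$ pushes forward to $d(x^n)$ on $[1,R^2]$. Likewise $(dd^c|w|^2)^n$ pushes forward to $d(x^n)$ on $[0,R^2]$. Therefore

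$$\int_{\tilde M}\tilde\theta\,\tilde\omega^n=-\sum_i\epsilon_i^n\int_0^1\Big(\theta_i-\frac{\epsilon_i\tau_ix}{n}\Big)d(x^n)=-\sum_i\Big(\theta_i\epsilon_i^n-\frac{\tau_i\,\epsilon_i^{n+1}}{n+1}\Big). \tag{6}$$

The Ricci form of $\eta$ is $dd^cG$ with $G=nt-(n-1)\log F'-\log F''$. Write $F''(t)=\varphi(x)$ and put $P(x)=x^n-x^{n-1}\varphi(x)$. Then $G'(t)\,x^{n-1}=P'(x)$, so $S(\eta)$ pushes forward to $nP''(x)\,dx$.

Near $x=1$ we have $\varphi=x-1$, so $P=x^{n-1}$. Near $x=R^2$ we have $\varphi=x$, so $P=0$. Thus

$$\int_{\tilde B}S(\eta)=n\big[P'\big]_1^{R^2}=-n(n-1),\qquad \int_{\tilde B}x\,S(\eta)=n\big[xP'-P\big]_1^{R^2}=-n(n-2).$$

The first identity independently confirms the value of $m$. By (4),

$$\int_{\tilde M}\tilde\theta\,S(\tilde\omega)=f_M(\Omega,X)+\sum_i\big[-n(n-1)\theta_i\epsilon_i^{n-1}+(n-2)\tau_i\epsilon_i^n\big]. \tag{7}$$

By (2), the invariant $f_{\tilde M}(\tilde\Omega_\epsilon,\tilde X)$ is (7) minus $\sigma_\epsilon$ times (6). ∎

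As a check, take $M=\mathbb P^1\times\mathbb P^1$ with factors of areas $a$ and $b$, the field $X=z\,\partial_z$, and the points $(0,0)$ and $(\infty,\infty)$. Then $f_M=0$, $\theta_1=-\theta_2=a/2$ and $\tau_1=-\tau_2=1$. The proposition reproduces the exact formula stated for this example in [LS, §5.1].

## References

- **[ADM]** C. Arezzo, A. Della Vedova, L. Mazzieri, *K-stability, Futaki invariants and cscK metrics on orbifold resolutions*, arXiv:1808.08420.
- **[AP]** C. Arezzo, F. Pacard, *Blowing up and desingularizing constant scalar curvature Kähler manifolds*, Acta Math. 196 (2006), 179–228.
- **[Ca]** E. Calabi, *Extremal Kähler metrics II*, in Differential Geometry and Complex Analysis, Springer, 1985, 95–114.
- **[Ch]** L. Cherveny, *The Futaki invariant of Kähler blowups with isolated zeros via localization*, arXiv:1710.10794.
- **[DS]** R. Dervan, L. M. Sektnan, *Extremal Kähler metrics on blowups*, arXiv:2110.13579.
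- **[F]** A. Futaki, *Kähler–Einstein Metrics and Integral Invariants*, Lecture Notes in Math. 1314, Springer, 1988.
- **[GH]** P. Griffiths, J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.
- **[H]** M. Hallam, *Stability of weighted extremal manifolds through blowups*, arXiv:2309.02279.
- **[HS]** A. Hwang, M. Singer, *A momentum construction for circle-invariant Kähler metrics*, Trans. Amer. Math. Soc. 354 (2002), 2285–2325.
- **[LeS]** C. LeBrun, S. Simanca, *Extremal Kähler metrics and complex deformation theory*, Geom. Funct. Anal. 4 (1994), 298–336.
- **[LS]** H. Li, Y. Shi, *The Futaki invariant on the blowup of Kähler surfaces*, arXiv:1211.2954.
- **[St]** J. Stoppa, *Unstable blowups*, J. Algebraic Geom. 19 (2010), 1–17.
- **[Sz1]** G. Székelyhidi, *On blowing up extremal Kähler manifolds*, Duke Math. J. 161 (2012), 1411–1453.
- **[Sz2]** G. Székelyhidi, *Blowing up extremal Kähler manifolds II*, Invent. Math. 200 (2015), 925–977.
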